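# An exact Chern–Osserman formula for surfaces in Cartan–Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esteve and Palmer proved a Chern–Osserman inequality for properly immersed surfaces in a negatively curved Cartan–Hadamard manifold. They assume two integral curvature conditions and two further conditions on the mean curvature. We remove properness and both conditions on the mean curvature, and we replace the inequality by an identity. The resulting inequality is attained in $\mathbb H^3$ by every orientable finite topological type. In pinched manifolds we also remove the integral condition on the ambient curvature, and bound the first Betti number by the second fundamental form alone.

## 1. Introduction

Throughout, $N$ is a Cartan–Hadamard manifold of any dimension, and $\iota:S\to N$ is a smooth isometric immersion of a complete, connected, noncompact surface without boundary. We assume neither properness nor orientability. *Finite type* means diffeomorphic to a closed surface with finitely many points removed; then $\chi(S)=1-b_1(S)$.

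Let $K$ be the Gauss curvature of $S$, and let $\bar K$ be the sectional curvature of $N$ on the tangent planes of $S$. Let $A$ be the second fundamental form, $H=\frac12\operatorname{tr}A$, and $A^\circ=A-Hg$. Thus $|A|^2=|A^\circ|^2+2|H|^2$. Put $\|A\|=\max_{|\xi|=1}|A(\xi,\xi)|\le |A|$.

Fix $o\in N$ and $p\in S$, and set
$$r=d_N(o,\iota(\cdot)),\qquad \rho=d_S(p,\cdot),\qquad D_t=\{r<t\},\qquad v(t)=\operatorname{Area}(D_t).$$
Balls $B(x,t)$ are intrinsic. A bound $K_N\le b<0$ reduces by scaling to $K_N\le-1$, and in that case we write
$$k=-1-\bar K\ge0,\qquad \Theta(t)=\frac{v(t)}{2\pi(\cosh t-1)}.$$

### Previous results

Minimal surfaces in $\mathbb H^n$ with $A\in L^2$ are proper and of finite type (de Oliveira [O]). Chen and Cheng [CC] proved that they satisfy $-\chi\le\frac1{4\pi}\int|A|^2-\sup\Theta(t)$. Gimeno and Palmer [GP] expressed the defect as a limit of boundary terms. Esteve and Palmer [EP1] extended the inequality to proper minimal surfaces in Cartan–Hadamard manifolds.

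For non-minimal surfaces with $K_N\le-1$, the best result I know is the main theorem of Esteve and Palmer [EP2]. It assumes that:

1. $\int_S k<\infty$ and $\int_S|A|^2<\infty$;
2. $\iota$ is proper;
3. $\int_S|H|<\infty$;
4. $-\langle H,\nabla^Nr\rangle\le h(r)$, where $|h(r)|\le\frac12(\coth r-1)$.

It concludes that $S$ has finite type, that $v(t)=O(\cosh t)$, and that
$$-\chi(S)\le\frac1{4\pi}\int_S|A|^2+\frac1{2\pi}\int_Sk-C\sup_t\Theta(t)+\frac1\pi\int_S|H|+\frac{v(t_0)}{2\pi}\tag{1}$$
for some $t_0\ge0$ and a constant $C=C(h)\in[0,1]$. The proof there gives $\lim\Theta(t)$ in place of the supremum.

There are three related lines of work.

* For surfaces in hyperbolic space that are regular up to the ideal boundary and meet it orthogonally, there are formulas for the renormalized area; see Alexakis–Mazzeo [AM], and [PT] for recent work. For minimal surfaces, Bernstein [Be] and Nguyen [Ng] proved sharp bounds on it, and Bishop [Bi] treated nonsmooth boundary curves.
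* Bessa and Costa [BC] proved properness and finite topology under a pointwise condition, which for $K_N\le-1$ is that the second fundamental form has norm at most some $\lambda<1$ near infinity.
* In $\mathbb R^n$, surfaces with $A\in L^2$ are proper and of finite type, and they satisfy a Chern–Osserman equality; see White [W], Müller–Šverák [MS] and Chen–Yang [CY]. Properness in $\mathbb H^n$ is asserted in [GP, §2.1], but the references given there concern minimal surfaces or $\mathbb R^n$.

### New results

Let $\nu$ be the component of $\nabla^Nr$ normal to $S$. When $K_N\le-1$, let $T$ be the restriction to $TS$ of
$$\operatorname{Hess}^Nr-\coth r\,(g_N-dr^2).$$
Hessian comparison gives $T\ge0$, and $T=0$ in $\mathbb H^n$. Put
$$\tau=\tanh(r/2),\qquad q=|H+\tau\nu|^2+\tau\operatorname{tr}T\ \ge0,$$
$$E(S)=\frac1{4\pi}\int_S|A^\circ|^2+\frac1{2\pi}\int_Sk.$$

**Theorem 1.** *Suppose that $K_N\le-1$ and $\int_S(|A|^2+k)<\infty$. Then $\iota$ is proper and $S$ has finite type. For every $o\in N$, the limit $\Theta=\lim_{t\to\infty}\Theta(t)$ exists in $(0,\infty)$, and*
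$$-\chi(S)=E(S)-\Theta-\frac1{2\pi}\int_Sq.\tag{2}$$
*Moreover, as $t\to\infty$,*
$$v(t)=2\pi\Theta\cosh t-2\pi\chi(S)+\int_S(K+1)+o(1).\tag{3}$$

Thus hypotheses 2, 3 and 4 of [EP2] are unnecessary. In the limit form of (1), the constant $C$ becomes $1$, the last two terms disappear, and $A$ is replaced by $A^\circ$. Formula (3) extends the Alexakis–Mazzeo formula to variable curvature, with no regularity assumed at infinity.

**Corollary 2.** *Under the hypotheses of Theorem 1, the following hold.*

**(a)** *$-\chi(S)\le E(S)-\Theta$. In $\mathbb H^n$, equality holds exactly when $S$ is a Euclidean minimal surface in the Poincaré ball centred at $o$. The interior of every compact free boundary minimal surface in the unit ball satisfies the hypotheses and gives equality.*

**(b)** *We have*
$$-\chi(S)\le\frac1{4\pi}\int_S|A|^2+\frac1{2\pi}\int_Sk-\sup_{\cosh t\ge2}\Theta(t).$$

**(c)** *If some point of $N$ has $m\geq 1$ preimages, then $b_1(S)+m-1\le E(S)$. In particular, $S$ is an embedded plane if $E(S)<1$.*

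Every compact orientable surface with boundary occurs as an embedded free boundary minimal surface in the $3$-ball [KKMS]; see [FS] for genus zero. So (a) is sharp for every orientable finite type.

Properness and finite type hold under much weaker hypotheses.

**Theorem 3.** *Let $0\le\lambda<1$, $a\ge1$ and $0<\delta<\sqrt{1-\lambda^2}$. Put*
$$F=4(\|A\|-\lambda)_+^2+(-a^2-\bar K)_+.$$
*There is $\varepsilon=\varepsilon(\lambda,a,\delta)>0$ with the following property. Suppose that $K_N\le-1$ and that $\int_{B(x,1)}F\le\varepsilon$ for all $x$ outside a compact set. Then $\iota$ is proper, $S$ has finite type, and*
$$\liminf_{\rho\to\infty}\,r/\rho\ \ge\ \sqrt{1-\lambda^2}-\delta.$$
*If the integral bound holds for every $x\in S$, then $S$ is an embedded plane.*

For example, if $-a^2\le K_N\le-1$, it suffices that $A\in L^s$ for some $s\in[2,\infty)$. Indeed, $(\|A\|-\lambda)_+^2\le\lambda^{2-s}|A|^s$ for $\lambda>0$. In pinched manifolds there is also a quantitative bound in which $\int k$ may be infinite.

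**Theorem 4.** *If $-a^2\le K_N\le-1$ and $0\le\lambda<1$, then*
$$b_1(S)\le C(a,\lambda)\int_S(\|A\|-\lambda)_+^2.$$

Section 6 shows that the restrictions $\lambda<1$ and $s\ge2$ are sharp. Finally, the method covers the case $b=0$, which is excluded in [EP2].

**Theorem 5.** *Suppose that $K_N\le0$ and $\int_S(|A|^2+|\bar K|)<\infty$. Then $\iota$ is proper, $S$ has finite type, $r/\rho\to1$ at infinity, and*
$$\lim_{t\to\infty}\frac{v(t)}{\pi t^2}=\chi(S)-\frac1{2\pi}\int_SK.$$

The main tool is Proposition 9, a comparison of intrinsic and extrinsic distance that needs no coordinates on $N$ and no equation for $S$. It is proved by averaging over geodesics, in the spirit of the Cheeger–Colding segment inequality. We also use Gromov's short generators, the radial vector fields of Choe–Gulliver (see [Be]), completion of squares as in Simon's proof of the Li–Yau inequality, and a cut-off form of Chern's transgression.

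## 2. Comparing intrinsic and extrinsic distance

In this section $K_N\le-\kappa^2$ with $\kappa\ge0$. Fix $\lambda\in[0,1)$ and $a\ge1$; constants may depend on both. Put
$$\phi=(\|A\|-\lambda\kappa)_+,\qquad F=4\phi^2+(-a^2\kappa^2-\bar K)_+,\qquad \mu^2=(a^2+4)\kappa^2.$$
Area integrals of $F$ are unchanged when the metric and $\kappa$ are rescaled together. Polarization gives $|A(e_1,e_2)|\le\|A\|$ for orthonormal $e_1,e_2$. Hence, by the Gauss equation,
$$K\ge\bar K-2\|A\|^2\ge-\mu^2-F,\qquad |H|\le\kappa+\phi.\tag{4}$$

Let $U_z$ be the unit circle in $T_zS$. For a Borel set $U\subset U_z$, let $\Sigma(U,t)$ be the set of points $\exp_z(s\xi)$ with $\xi\in U$, $0<s<t$, and $s$ less than the cut time of $\xi$. Up to a null set, $\Sigma(U_z,t)=B(z,t)$. We write $|\cdot|$ for area and for angular measure.

**Lemma 6.** *There are absolute constants $c_1,\varepsilon_1>0$ such that:*

*(a) if $\int_{B(z,t)}F\le\varepsilon_1$, then $|B(z,t)|\ge c_1\min(t^2,\kappa^{-2})$;*

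*(b) in all cases, $|\Sigma(U,t)|\le t^2\exp(\mu^2t^2)\big(|U|+\int_{B(z,t)}F\big)$.*

*Proof.* (a) For surfaces in a Cartan–Hadamard manifold, the Hoffman–Spruck inequality [HS] states that
$$\|f\|_{L^2}\le c_0\int_S(|\nabla f|+|H|f)$$
for all compactly supported Lipschitz $f\ge0$, with $c_0$ absolute. Take $c_1=\varepsilon_1=(4c_0)^{-2}$ and write $B=B(z,t)$.

If $\kappa^2|B|\ge c_1$, we are done. Otherwise (4) gives $\|H\|_{L^2(B)}\le1/(2c_0)$. Then $\|f\|_{L^2}\le2c_0\int|\nabla f|$ for $f$ supported in $B$. Radial cutoffs show that $m(s)=|B(z,s)|$ satisfies $\sqrt m\le2c_0m'$ for almost every $s<t$. Since $m$ is increasing, $\sqrt{m(t)}\ge t/(4c_0)$.

(b) Let $\mathcal J(s,\xi)$ be the Jacobian in polar coordinates, set equal to zero from the cut time on. Before the cut time, $\mathcal J''=-K\mathcal J$, with $\mathcal J(0)=0$ and $\mathcal J'(0)=1$. So for all $s$,
$$\mathcal J(s,\xi)\le s\Big(1+\int_0^s(\mu^2+F)\mathcal J\Big).$$
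Integrating over $U$, we find that $m(s)=|\Sigma(U,s)|$ satisfies
$$m'(s)\le s\Big(|U|+\int_{B(z,t)}F+\mu^2m(s)\Big)$$
for almost every $s<t$. Gronwall's inequality finishes the proof. ∎

**Lemma 7.** *Given $R,L\ge1$, there is $M$ with the following property. If $\kappa\le L$ and $\int_{B(z,1)}F\le\varepsilon\le\varepsilon_1$ for all $z\in B(x,R)$, then $\int_{B(x,R)}F\le M\varepsilon$.*

*Proof.* Let $Z$ be a maximal $\frac14$-separated subset of $B(x,R)$ containing $x$. The balls $B(z,\frac18)$, $z\in Z$, are disjoint. Lemma 6 bounds their areas from below and bounds $|B(z,1)|$ from above. So at most $M_0=M_0(a,L)$ points of $Z$ lie within $\frac34$ of any given point of $Z$.

By following a minimizing segment, each point of $Z$ can be reached from $x$ in at most $\lceil4R\rceil$ steps within $Z$, each of length at most $\frac34$. Hence $\#Z\le M_0^{\lceil4R\rceil}$. The unit balls centred on $Z$ cover $B(x,R)$, and the claim follows. ∎

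**Lemma 8.** *Let $\sigma:[0,l]\to S$ be a unit speed geodesic with $\theta_1:=\arcsin\lambda+\int_\sigma\phi<\pi/2$. Then*
$$d_N(\iota\sigma(0),\iota\sigma(l))\ge l\cos\theta_1.$$

*Proof.* Let $f(s)=d_N(\iota\sigma(0),\iota\sigma(s))$. Where $f>0$, write $f'=\cos\theta$ with $\theta\in[0,\pi]$. Then $\theta(0+)=0$.

The acceleration of $\iota\sigma$ is orthogonal to its velocity and has norm at most $\lambda\kappa+\phi$. Hessian comparison therefore gives
$$f''\ge\kappa\sin^2\theta-(\lambda\kappa+\phi)\sin\theta.$$
Thus $\theta'\le\phi$ wherever $\arcsin\lambda<\theta<\pi/2$. On the maximal initial interval where $f>0$ and $\theta<\pi/2$, it follows that $\theta\le\theta_1$ and $f(s)\ge s\cos\theta_1$. By continuity this interval is $(0,l]$. ∎

**Proposition 9.** *Given $L\ge1$ and $\delta\in(0,1)$, there is $\varepsilon_2>0$ with the following property. If $\ell=d_S(x,y)>0$, $\kappa\ell\le L$, and $\int_{B(x,(1+\delta)\ell)}F\le\varepsilon_2$, then*
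$$d_N(\iota x,\iota y)\ge\big(\sqrt{1-\lambda^2}-\delta\big)\ell.$$

*Proof.* Rescale so that $\ell=1$ and $\kappa\le L$. Choose $\eta\in(0,\delta/3)$ such that $\arcsin\lambda+\eta<\pi/2$ and
$$(1-2\eta)\cos(\arcsin\lambda+\eta)-2\eta\ge\sqrt{1-\lambda^2}-\delta.\tag{5}$$
Take $\varepsilon_2\le\varepsilon_1$. By Lemma 6(a), both $B(x,\eta)$ and $B(y,\eta)$ have area at least $\alpha=c_1\min(\eta^2,L^{-2})$.

Put $l=1+2\eta<2$. For a unit tangent vector $\xi$, let $I(\xi)=\int_0^lF(\exp s\xi)\,ds$. Geodesics of length $l$ starting in $B(x,\eta)$ stay in $B(x,1+\delta)$. The geodesic flow preserves Liouville measure, so
$$\int_{B(x,\eta)}\int_{U_z}I(\xi)\,d\xi\,dz\le2\pi l\int_{B(x,1+\delta)}F\le4\pi\varepsilon_2.$$
Choose $z\in B(x,\eta)$ with $\int_{U_z}I\le4\pi\varepsilon_2/\alpha$. Then the set $U=\{\xi\in U_z:I(\xi)>\eta^2\}$ has measure at most $4\pi\varepsilon_2/(\alpha\eta^2)$. By Lemma 6(b), $|\Sigma(U,l)|<\alpha$ if $\varepsilon_2$ is small enough.

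Since $B(y,\eta)\subset B(z,l)$, some point of $B(y,\eta)$ is joined to $z$ by a minimizing geodesic $\sigma$ whose direction at $z$ is not in $U$. The length of $\sigma$ lies between $1-2\eta$ and $l$. By Cauchy–Schwarz,
$$\int_\sigma\phi\le(l\eta^2/4)^{1/2}\le\eta.$$
Lemma 8, the triangle inequality and (5) give the result. ∎

Let $\operatorname{sys}(x)\in(0,\infty]$ be the least length of a noncontractible loop in $S$ based at $x$.

**Lemma 10.** *Let $\kappa=1$. Given $L\ge1$, there is $\varepsilon_3>0$ such that $\int_{B(x,7L)}F\le\varepsilon_3$ implies $\operatorname{sys}(x)>L$.*

*Proof.* Suppose that $\operatorname{sys}(x)\le L$. Start at $y=x$. Whenever $B(y,2\operatorname{sys}(y))$ contains a point where $\operatorname{sys}<\frac12\operatorname{sys}(y)$, move $y$ to that point. The total distance moved is less than $4L$. The process stops, because $\operatorname{sys}$ has a positive lower bound on compact sets. We obtain $y\in B(x,4L)$ with
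$$\ell:=\operatorname{sys}(y)\le L,\qquad \operatorname{sys}\ge\ell/2\ \text{ on }B(y,2\ell).$$

Rescale so that $\ell=4$. Then $4\kappa\le L$ and $\int_{B(y,9)}F\le\varepsilon_3$.

The universal cover $\tilde S$ is also a complete surface immersed in $N$. Let $\tilde y$ be a lift of $y$. For $\tilde z\in B(\tilde y,8)$, the ball $B(\tilde z,1)$ projects injectively into $B(y,9)$. Otherwise a nontrivial deck transformation would move $\tilde z$ by less than $2$. So for $\varepsilon_3\le\varepsilon_1$, Lemma 7 applied to $\tilde S$ gives $\int_{B(\tilde y,8)}F\le M\varepsilon_3$.

There is another lift of $y$ at distance $4$ from $\tilde y$. If $\varepsilon_3$ is small, Proposition 9 applies to $\tilde S$ with $\delta=\frac12\sqrt{1-\lambda^2}$. It says that these two lifts have different images in $N$, a contradiction. ∎

## 3. Proofs of Theorems 3 and 5

We use the following consequence of the local-to-global principle for quasi-geodesics and the Morse lemma [CDP, Ch. 3]. It applies with uniform constants, because $K_N\le-1$ makes $N$ Gromov hyperbolic with a universal constant.

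> For each $c'\in(0,1]$ there are $L_0$ and $Q$ with the following property. Suppose that a unit speed path $\gamma$ in $N$ satisfies $d_N(\gamma(s),\gamma(t))\ge c'|s-t|$ whenever $|s-t|\le L_0$. Then every subarc of $\gamma$ lies within distance $Q$ of the geodesic segment joining its endpoints.

**Proof of Theorem 3.** Put $c=\sqrt{1-\lambda^2}$. Take $L_0$ and $Q$ for $c'=c/2$, and let $L=\max(1,L_0,4Q/\delta)$. Apply Lemma 7 with radius $14L$, followed by Proposition 9 and Lemma 10. If $\varepsilon$ is small enough, there is $R\ge0$ such that every $x$ with $\rho(x)\ge R$ satisfies:

* (i) $d_N(\iota x,\iota y)\ge(c-\delta/2)\,d_S(x,y)$ whenever $d_S(x,y)\le L$;
* (ii) $\operatorname{sys}(x)>2L$.

If the integral bound holds everywhere, we can take $R=0$.

Let $\gamma:[0,l]\to\{\rho\ge R\}$ be a unit speed geodesic that is shortest in its homotopy class in $S$ with fixed endpoints. Its subarcs of length at most $L$ are minimizing, since by (ii) a shorter competitor would be homotopic to the subarc. By (i), the quoted statement applies to $\iota\gamma$. Hence, for $0\le s\le t\le l$,
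$$d_N(\iota\gamma(0),\iota\gamma(t))\ge d_N(\iota\gamma(0),\iota\gamma(s))+d_N(\iota\gamma(s),\iota\gamma(t))-2Q.$$
Subdividing at the multiples of $L$ gives
$$d_N(\iota\gamma(0),\iota\gamma(l))\ge(c-\delta/2)l-2Ql/L\ge(c-\delta)l.\tag{6}$$

*Properness.* Apply (6) to the part of a minimizing geodesic from $p$ to $x$ that lies outside $B(p,R)$. This gives
$$r(x)\ge(c-\delta)(\rho(x)-R)-R-r(p).$$
Properness and the bound on $\liminf r/\rho$ follow.

*Finite type.* Define the length of an element of $\pi_1(S,p)$ as the least length of a loop representing it. Only finitely many elements have length below any given bound. So the group is generated by the nontrivial elements that are not products of two strictly shorter elements.

Let $\gamma:[0,l]\to S$ be a shortest loop representing such an element. Then $\rho(\gamma(l/2))=l/2$, since a shorter path from $p$ to the midpoint would decompose the element. Thus $\rho(\gamma(s))=\min(s,l-s)$. If $l>2R$, then (6) applies to $\gamma|_{[R,l-R]}$ and gives
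$$(c-\delta)(l-2R)\le2R.$$
So these generators have bounded length, and $\pi_1(S)$ is finitely generated. By the classification of surfaces, $S$ has finite type.

If $R=0$, then (6) shows that $\pi_1(S)$ is trivial and that $\iota$ is injective. ∎

**Proof of Theorem 5.** Use Section 2 with $\kappa=\lambda=0$, so that $F\in L^1$. Fix $\delta\in(0,1)$. Given $x$, choose $y$ on a minimizing segment from $x$ to $p$ with $\ell=d_S(x,y)=(1-\delta)\rho(x)$.

The ball $B(x,(1+\delta)\ell)$ lies in $\{\rho>\delta^2\rho(x)\}$. So Proposition 9 applies when $\rho(x)$ is large, and gives
$$\rho(x)+r(p)\ge r(x)\ge\big((1-\delta)^2-\delta\big)\rho(x)-r(p).$$
Hence $r/\rho\to1$, and $\iota$ is proper.

The Gauss equation gives $K\in L^1$. By the theorems of Huber and of Hartman and Shiohama (see [SST]), a complete surface with $K\in L^1$ has finite type and satisfies
$$\frac{|B(p,t)|}{\pi t^2}\to\chi(S)-\frac1{2\pi}\int_SK.$$
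The nonorientable case follows by passing to the orientation cover. Since $r/\rho\to1$, the ratio $v(t)/(\pi t^2)$ has the same limit. ∎

## 4. The exact formula

**Proof of Theorem 1.** With $\lambda=0$ and $a=1$, we have $F\le4|A|^2+k\in L^1$. By Theorem 3, $\iota$ is proper and $S$ has finite type.

*Step 1: pointwise identities.* On $\{r>0\}$ let $V=\nabla^Sr$. Then $|V|^2+|\nu|^2=1$ and
$$\operatorname{Hess}^Sr=\coth r\,(g-dr^2)+T+\langle A,\nu\rangle.$$
For any function $\psi(r)$ it follows that
$$\operatorname{div}(\psi V)=\psi'+\psi\coth r+(\psi\coth r-\psi')|\nu|^2+\psi\big(\operatorname{tr}T+2\langle H,\nu\rangle\big).$$
Taking $\psi=\tau$ and $\psi=1/\sinh r$ gives
$$\operatorname{div}(\tau V)=1+q-|H|^2,\tag{7}$$
$$j:=\operatorname{div}\frac V{\sinh r}=\frac{2\cosh r}{\sinh^2r}|\nu|^2+\frac{\operatorname{tr}T+2\langle H,\nu\rangle}{\sinh r}\ \ge-\frac{|H|^2}2.\tag{8}$$
The field $\tau V=\nabla^S\log(1+\cosh r)$ is smooth on all of $S$, so $q$ extends smoothly across $\{r=0\}$.

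Put $e=\frac12|A^\circ|^2+k$, so that $\int_Se=2\pi E(S)$. The Gauss equation reads $K=-1+|H|^2-e$. Therefore
$$K+\operatorname{div}(\tau V)=q-e.\tag{9}$$

Let $t>0$ be a regular value of $r$, and let $\xi$ be a unit tangent to $\{r=t\}$. The geodesic curvature of this curve, as the boundary of $D_t$, is
$$\frac{\operatorname{Hess}^Sr(\xi,\xi)}{|V|}=|V|\coth t+\frac\beta{|V|},$$
where
$$\beta=|\nu|^2\coth r+T(\xi,\xi)+\langle A(\xi,\xi),\nu\rangle\ \ge-\tfrac14|A|^2.$$

Let $\Omega$ be a compact domain bounded by components of $\{r=t\}$. Combine Gauss–Bonnet with (9) and the identity $\coth t-\tanh(t/2)=1/\sinh t$. The result is
$$2\pi\chi(\Omega)=\int_\Omega(q-e)+\int_{\partial\Omega}\pm\Big(\frac{|V|}{\sinh t}+\frac\beta{|V|}\Big).\tag{10}$$
The sign is $+$ where $V$ points out of $\Omega$, and $-$ where it points in.

*Step 2: integrability.* Let $f\ge0$ be integrable on $\{r\ge1\}$. By Sard's theorem and the coarea formula, there are regular values $t_i\to\infty$ with
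$$\int_{\{r=t_i\}}\frac f{|V|}\to0.\tag{11}$$
Take $f=|A|^2$, and let $\Omega_i$ be the component of $\{r\le t_i\}$ containing $p$. These domains exhaust $S$. Each is connected with nonempty boundary, so $\chi(\Omega_i)\le1$. By (10),
$$\int_Sq\le2\pi+\int_Se<\infty.$$
Since $H\in L^2$, it follows that $\nu\in L^2(S)$ and that $\operatorname{tr}T$ is integrable on $\{r\ge1\}$. Hence $j$ and
$$\bar\beta:=2|\nu|^2+\operatorname{tr}T+|A|^2$$
are integrable on $\{r\ge1\}$. On this set $|\beta|\le\bar\beta$.

*Step 3: area growth.* Put $J(t)=\int_{\{r=t\}}|V|$ and
$$v_*(t)=\int_{D_t}|V|^2=\int_0^tJ(s)\,ds.$$
For regular $t$, integrating (7) gives
$$\tanh(t/2)\,J(t)=v(t)+\int_{D_t}(q-|H|^2)=v_*(t)+G(t),\tag{12}$$
where $G(t)=\int_{D_t}(|\nu|^2+q-|H|^2)$. By Step 2, $G$ has a finite limit $G_\infty$.

The function $v_*$ is locally absolutely continuous. By (12), almost everywhere,
$$\Big(\frac{v_*}{\cosh t-1}\Big)'=\frac{G(t)\sinh t}{(\cosh t-1)^2}.$$
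So $v_*/(\cosh t-1)$ has a finite limit, which we call $2\pi\Theta$. Integrating from $t$ to $\infty$ gives $v_*=2\pi\Theta(\cosh t-1)-G_\infty+o(1)$. Since $v=v_*+\int_{D_t}|\nu|^2$, we obtain
$$v(t)=2\pi\Theta(\cosh t-1)-\int_S(q-|H|^2)+o(1).\tag{13}$$
Thus $\Theta(t)\to\Theta$. By (12), also $J(t)/\sinh t\to2\pi\Theta$ along regular values.

Lemma 6(a), applied to infinitely many disjoint unit balls, shows that $S$ has infinite area. So (13) forces $\Theta>0$.

*Step 4: the Euler characteristic.* Choose a compact connected subsurface $S_0\supset\{r\le1\}$ whose complement is a finite disjoint union of annular ends, and so large that
$$\int_{S\setminus S_0}(q+e+|j|)<1.$$
Choose $t_i$ as in (11) with $f=\bar\beta$. For large $i$ we have $S_0\subset D_{t_i}$.

Suppose that a component of $\{r=t_i\}$ bounds a disc $\Omega$ inside one of the ends. The divergence theorem gives $\int_{\partial\Omega}\pm|V|/\sinh t_i=\int_\Omega j$. Then (10) gives
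$$2\pi\le1+\int_{\{r=t_i\}}\frac{\bar\beta}{|V|},$$
which is false for large $i$.

So for large $i$, every component of $\{r=t_i\}$ is an essential circle in an annular end. These circles cut the ends into annuli. Hence $\{r\le t_i\}$ consists of $S_0$ with collars attached, possibly together with some disjoint annuli. Its Euler characteristic is therefore $\chi(S)$.

Apply (10) to $\{r\le t_i\}$ and let $i\to\infty$. We get
$$2\pi\chi(S)=\int_S(q-e)+2\pi\Theta,$$
which is (2). Substituting this in (13) and using $K+1=|H|^2-e$ gives (3). ∎

**Proof of Corollary 2.** (a) The inequality follows from $q\ge0$, with equality exactly when $q\equiv0$.

In the Poincaré ball centred at $o$, with position vector $x$, we have $|x|=\tau$. The Euclidean metric is $(1+\cosh r)^{-2}g_N$. So the Euclidean mean curvature vector is $(1+\cosh r)^2(H+\tau\nu)$. Since $T=0$, the condition $q\equiv0$ means Euclidean minimality.

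Now take a compact minimal surface in the closed unit ball that meets the sphere orthogonally along its boundary. Its interior is proper in $\mathbb H^n$, and hence complete. The integral $\int|A^\circ|^2$ is finite by conformal invariance. Also $|H|=\tau|\nu|=|x^\perp|=O(1-|x|)$, because $x^\perp$ vanishes on the boundary. The hyperbolic area element is $4(1-|x|^2)^{-2}$ times the Euclidean one, so $H\in L^2$. Thus the hypotheses hold.

(b) For regular $t$, the divergence theorem and Step 3 give
$$2\pi\Theta=\frac{J(t)}{\sinh t}+\int_{S\setminus D_t}j.\tag{14}$$
Together with (8) and (12), this yields
$$2\pi\Theta(t)\le2\pi\Theta+\frac1{\cosh t-1}\int_{D_t}|H|^2+\frac12\int_{S\setminus D_t}|H|^2.$$
So $\Theta(t)\le\Theta+\frac1{2\pi}\int_S|H|^2$ when $\cosh t\ge2$. Critical values $t$ are handled by approximation from above. Now use (a) and $|A|^2=|A^\circ|^2+2|H|^2$.

(c) Take $o$ to be the given point. Then $J(t)/\sinh t\to2\pi m$ as $t\to0$. Direct computation gives
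$$q+j=|H+\nu\coth r|^2+\frac{|\nu|^2}{\sinh^2r}+\coth r\,\operatorname{tr}T\ \ge0.$$
By (2) and (14),
$$2\pi\big(\chi(S)+E(S)\big)=\int_Sq+2\pi\Theta\ \ge\ \frac{J(t)}{\sinh t}.$$
Let $t\to0$ and use $\chi=1-b_1$. ∎

## 5. Proof of Theorem 4

Let $\phi=(\|A\|-\lambda)_+$. We may assume that $\int_S\phi^2<\infty$. Here $F=4\phi^2$, so Theorem 3 shows that $\iota$ is proper and $S$ has finite type. Below, $C$ denotes constants depending only on $a$ and $\lambda$.

The function $w=\log\cosh r$ is smooth on $N$, and $|\nabla^Nw|<1$. Two-sided Hessian comparison gives
$$g_N-dw^2\le\operatorname{Hess}^Nw\le a\,g_N.$$
On $S$ put $W=\nabla^Sw$, $P=\operatorname{Hess}^Sw$ and $\omega=\sqrt{1-|W|^2}$. The normal part of $\nabla^Nw$ has norm at most $\omega$. So the eigenvalues of $P$ lie between $\omega^2-\omega(\lambda+\phi)$ and $a+1+\phi$.

Set $\omega_0=(1+\lambda)/2$ and $d=\omega_0(\omega_0-\lambda)>0$. On $\{\omega\ge\omega_0\}$ we have
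$$d-\phi\le P\le a+1+\phi,\qquad \det P\ge\frac{d^2}4-C\phi^2.\tag{15}$$
To see the second inequality, note that if $\phi\le d/2$, both eigenvalues are at least $d/2$. If $\phi>d/2$, both have absolute value at most $C\phi$.

Fix an integer $n\ge2$ with $nd^2/2\ge a^2+4$, and let
$$f(s)=\Big(1-\frac s{1-\omega_0^2}\Big)_+^n.$$
We evaluate $f$ and $f'$ at $s=|W|^2$. Both vanish outside $\{\omega\ge\omega_0\}$, and $nf\le-f'\le C$. By (4) and (15),
$$fK-2f'\det P\ge-C\phi^2\quad\text{on }S.\tag{16}$$

Let $Y=(\operatorname{tr}P)W-PW$. The Bochner and Cayley–Hamilton identities give
$$\operatorname{div}Y=2\det P-K|W|^2,\qquad \langle\nabla|W|^2,Y\rangle=2|W|^2\det P.$$
The function $(1-f(s))/s$ is $C^1$ on $[0,1]$. Therefore, on all of $S$,
$$\operatorname{div}\Big(\frac{1-f}{|W|^2}\,Y\Big)=-(1-f)K-2f'\det P.$$

Let $\Omega$ be the component containing $p$ of a regular sublevel set of $w$. Its boundary, with unit tangent $\xi$, has geodesic curvature $k_g=P(\xi,\xi)/|W|$. There $\langle Y,W/|W|\rangle=|W|^2k_g$. Gauss–Bonnet and the divergence theorem give
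$$2\pi\chi(\Omega)=\int_\Omega(fK-2f'\det P)+\int_{\partial\Omega}fk_g.$$
Using (15), (16) and $d-\phi\ge-\phi^2/(4d)$, we obtain
$$-2\pi\chi(\Omega)\le C\int_S\phi^2+\frac1{4d}\int_{\partial\Omega}\frac{\phi^2}{|W|}.$$

By the coarea formula, the last integral tends to zero along a sequence of levels tending to infinity. For large levels, $\Omega$ contains a compact deformation retract of $S$, so $b_1(\Omega)\ge b_1(S)$. Hence
$$b_1(S)\le1+C\int_S\phi^2.$$
Let $\varepsilon$ be given by Theorem 3 with $\delta=\frac12\sqrt{1-\lambda^2}$. If $4\int\phi^2\le\varepsilon$, then $b_1(S)=0$. Otherwise $1\le(4/\varepsilon)\int\phi^2$. In both cases the theorem follows. ∎

## 6. Sharpness

**The threshold $\lambda<1$.** Let $\mathcal O\subset\mathbb R^2$ be a bounded connected open set of infinite connectivity. Choose a smooth $u\ge0$ on $\mathbb R^2$ with $\{u>0\}=\mathcal O$. The graph of $u$ over $\mathcal O$ is closed in the upper half-space model of $\mathbb H^3$, so it is complete.

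Its hyperbolic principal curvatures are $u\kappa_i+n_3$, where $\kappa_i$ are the Euclidean principal curvatures and $n$ is the Euclidean unit normal. Hence both $\int(\|A\|-1)_+^2$ and $\int|A^\circ|^2$ are at most the Euclidean integral of $\kappa_1^2+\kappa_2^2$. This integral is finite, and it tends to zero when $u$ is multiplied by a constant tending to zero.

So Theorems 3 and 4 fail for $\lambda=1$. The example also shows that $A\in L^2$ cannot be weakened to $A^\circ\in L^2$ in Theorem 1.

**The exponent $2$.** Attach to a totally geodesic plane in $\mathbb H^3$ a divergent sequence of disjoint handles, each a copy of one model at scale $\epsilon_i$. The $i$-th handle contributes $O(\epsilon_i^{2-s})$ to $\int|A|^s$. So for $0<s<2$, the condition $A\in L^s$ does not imply finite type.

**The constant $\sqrt{1-\lambda^2}$.** An equidistant surface in $\mathbb H^3$ with principal curvatures $\lambda$ has $F=0$ and $r/\rho\to\sqrt{1-\lambda^2}$.

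**An extremal surface outside the scope of [EP2].** On the free boundary catenoid, the derivative of $x^\perp$ along the boundary conormal $\xi$ is $-A_{\rm Euc}(\xi,\xi)\ne0$. So the hyperbolic $|H|$ is comparable to $1-|x|$ near the boundary, and $\int|H|=\infty$. This surface gives equality in Corollary 2(a) but violates hypothesis 3 of [EP2].

I do not know whether the term $(-a^2-\bar K)_+$ can be omitted from Theorem 3.

## References

[AM] S. Alexakis, R. Mazzeo, *Renormalized area and properly embedded minimal surfaces in hyperbolic 3-manifolds*, Comm. Math. Phys. 297 (2010).

[BC] G. P. Bessa, M. S. Costa, *On submanifolds with tamed second fundamental form*, arXiv:0805.0323.

[Be] J. Bernstein, *A sharp isoperimetric property of the renormalized area of a minimal surface in hyperbolic space*, arXiv:2104.13317.

[Bi] C. J. Bishop, *Weil–Petersson curves, β-numbers, and minimal surfaces*, Ann. of Math. 202 (2025).

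[CC] Q. Chen, Y. Cheng, *Chern–Osserman inequality for minimal surfaces in $\mathbb H^n$*, Proc. Amer. Math. Soc. 128 (2000), 2445–2450.

[CDP] M. Coornaert, T. Delzant, A. Papadopoulos, *Géométrie et théorie des groupes*, Lecture Notes in Math. 1441, Springer, 1990.

[CY] Q. Chen, W. Yang, *Chern–Osserman type equality for complete surfaces in $\mathbb R^n$*, arXiv:1703.07543.

[EP1] A. Esteve, V. Palmer, *The Chern–Osserman inequality for minimal surfaces in a Cartan–Hadamard manifold with strictly negative sectional curvatures*, Ark. Mat. 52 (2014), 61–92.

[EP2] A. Esteve, V. Palmer, *Mean curvature and compactification of surfaces in a negatively curved Cartan–Hadamard manifold*, arXiv:1206.6748.

[FS] A. Fraser, R. Schoen, *Sharp eigenvalue bounds and minimal surfaces in the ball*, Invent. Math. 203 (2016).

[GP] V. Gimeno, V. Palmer, *Extrinsic isoperimetry and compactification of minimal surfaces in Euclidean and hyperbolic spaces*, arXiv:1011.5380.

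[HS] D. Hoffman, J. Spruck, *Sobolev and isoperimetric inequalities for Riemannian submanifolds*, Comm. Pure Appl. Math. 27 (1974), 715–727.

[KKMS] M. Karpukhin, R. Kusner, P. McGrath, D. Stern, *Embedded minimal surfaces in $\mathbb S^3$ and $\mathbb B^3$ via equivariant eigenvalue optimization*, arXiv:2402.13121.

[MS] S. Müller, V. Šverák, *On surfaces of finite total curvature*, J. Differential Geom. 42 (1995).

[Ng] M. T. Nguyen, *Weighted monotonicity theorems and applications to minimal surfaces in $\mathbb H^n$ and $S^n$*, arXiv:2105.12625.

[O] G. de Oliveira Filho, *Compactification of minimal submanifolds of hyperbolic space*, Comm. Anal. Geom. 1 (1993), 1–29.

[PT] Á. Pámpano, A. J. Tyrrell, *The renormalized area–Willmore relation*, arXiv:2610.13661.

[SST] K. Shiohama, T. Shioya, M. Tanaka, *The Geometry of Total Curvature on Complete Open Surfaces*, Cambridge Tracts in Math. 159, 2003.

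[W] B. White, *Complete surfaces of finite total curvature*, J. Differential Geom. 26 (1987).
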